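\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[numbers]{natbib}
\setlist{itemsep=1pt,topsep=3pt}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\FPNP}{\mathrm{FP}^{\mathrm{NP}}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\nxt}{\operatorname{next}}
\newcommand{\shut}{\operatorname{shut}}
\newcommand{\hold}{\operatorname{hold}}
\newcommand{\LLMS}[1]{\textsc{LocalLexMax-#1-SAT}}

\title{\bf Fairness by Resettlement in Matching with Siblings and Initial
Enrollments: A Complexity Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
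\maketitle

\begin{abstract}
We consider daycare markets in which siblings apply jointly and some children
already hold seats. Aziz, Cs\'aji, Sun, and Yokoo introduced fairness by master
list and resettlement (FMR) and its strong variant (SFMR), both of which are
always compatible with non-wastefulness. They proved that computing a
non-wasteful matching is PLS-complete under FMR and PLS-hard under SFMR. Their
reduction needs families of unbounded size and capacities up to four.

We determine the complexity of both problems for every choice of bounds on
family size, daycare capacity, and preference list length. Both are
PLS-complete already with two children per family, one seat per daycare, and two
alternatives to each initial assignment. The same holds with two seats and one
alternative. Lowering any of these bounds gives a polynomial-time algorithm.
Under SFMR, the general problem is complete for $\FPNP$, even for families with
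two children, so it lies outside PLS unless $\mathrm{NP}=\mathrm{coNP}$.

Our method also shows that local Max-3-SAT with lexicographic weights is
PLS-complete when each variable occurs at most six times. This answers two
questions of Scheder and Tantow.
\end{abstract}

\section{Introduction}

A city that allocates daycare seats centrally must handle two kinds of
applicants that the classical school choice model leaves out. Siblings care about
their joint placement, and children who already attend a daycare may ask for a
transfer without wishing to risk their current seat~\citep{STM23}. Joint
preferences alone can destroy the existence of stable matchings~\citep{Roth84},
so a weaker requirement is needed.

\citet{ACSY26} proposed one based on \emph{resettlement}. A family may displace
families that follow it on a master list, provided that they can all return to
their initial assignments. Under fairness by master list and resettlement (FMR),
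the daycare choice functions determine who is displaced. Under the strong variant
(SFMR), the deviating family may select the displaced families among those it
dominates in priority. Each notion can always be met together with
non-wastefulness. However, computing such a matching is PLS-complete for FMR and
PLS-hard for SFMR~\citep{ACSY26}.

The reduction behind these results creates families whose size grows with the
input, whereas real families are small. For bounded family size,
\citet{ACSY26} obtain hardness only under an unproved hypothesis about
lexicographic Max-SAT, and they list this case as a direction for further work.
This is our first question:
\emph{Does resettlement-based fairness become tractable when families,
capacities, and preference lists are small?}

For SFMR, the known lower bound comes with no matching upper bound. Verification
is coNP-complete, so the usual argument for membership in PLS is unavailable.
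This is our second question:
\emph{What is the exact complexity of computing a non-wasteful SFMR matching?}

We answer both questions for all bounds $s$ on family size, $q$ on capacity, and
$\ell$ on the number of assignments that a family prefers to its initial one.
Table~\ref{tab:main} gives the classification. Our contributions are as follows.

First, we show that both problems are PLS-complete for $(s,q,\ell)=(2,1,2)$ and
for $(s,q,\ell)=(2,2,1)$. Hardness holds even if daycare priorities follow the
master list up to initial enrollments and no daycare has more than five
applicants. These are exactly the minimal hard cases, since both problems are
solvable in polynomial time when $s=1$ or $q=\ell=1$.

Second, we show that the SFMR problem is $\FPNP$-complete. This holds for
families of two children with unbounded capacities, and for capacity two with
unbounded families. In every remaining case the problem is in PLS. The same
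construction lowers the family size needed for coNP-completeness of verification
from three to two.

Finally, we prove the hypothesis on lexicographic Max-SAT mentioned above, in a
stronger form. \citet{ST25} showed that \LLMS{4} is PLS-complete and asked about
clauses of length three and about bounded occurrence. We obtain PLS-completeness
under both restrictions at once.

\begin{table}[tb]
\centering
\caption{Complexity of computing a non-wasteful matching that satisfies FMR or
SFMR, for bounds $s,q,\ell\in\{1,2,\dots,\infty\}$
(Theorems~\ref{thm:fmr} and~\ref{thm:sfmr}).}
\label{tab:main}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lcc}
\toprule
\textbf{Bounds} & \textbf{FMR} & \textbf{SFMR}\\
\midrule
$s=1$, or $q=\ell=1$ & P & P\\
$s,q\ge2$, and at least one of $s,q$ is $\infty$
  & PLS-complete & $\FPNP$-complete\\
all other bounds & PLS-complete & PLS-complete\\
\bottomrule
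\end{tabular}
\end{table}

\section{Literature}

\paragraph{Matching with couples.}
Deciding whether a market with couples has a stable matching is
NP-complete~\citep{Ronn90}, even with unit capacities and preference lists of
length two~\citep{BMM14}. \citet{Csaji26} recently identified a class of such
markets in which finding a stable matching is PPAD-complete. These results
concern stability. The notions studied here are supported by a lexicographic
potential, and this leads to different complexity classes.

\paragraph{Initial enrollments and resettlement.}
Protecting existing assignments is a standard requirement in house
allocation~\citep{AS99} and school choice~\citep{HHK17}, and \citet{STM23} combine
it with sibling preferences. The closest work is that of \citet{ACSY26}, from
which we take the model, both fairness notions, and the potential argument. Two
devices in Section~\ref{sec:sfmr} come from their coNP-hardness proof. One is a
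large daycare whose purpose is to make many families dominated. The other is an
extra occupant that prevents all incumbents of a daycare from returning together.

\paragraph{Local search with lexicographic objectives.}
The class PLS is due to \citet{JPY88}. With general weights, PLS-completeness is
known for several problems of bounded degree~\citep{Kre89,ET11,DM13}.
Lexicographic weights are more restrictive. For instance, they make Max-Cut and
Max-2-SAT easy~\citep{ST25}. \citet{ST25} adapt the circuit copies and hard
constraints of \citet{Kre89}, adding a register whose bits are raised when a
circuit certifies them. We also use such a register, but give every bit its own
certificate, so no single move has to switch between entire circuits. The use of
a controller that locks parts of a circuit is reminiscent of \citet{SV08}.
Connections between circuits and matching problems, including the role of
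fan-out, go back to \citet{MS92}.

\section{Model}

We use the model of \citet{ACSY26}. A set $C$ of children is partitioned into a
set $F$ of families. Each daycare $d\in D$ has a capacity $Q_d$, and
$\mathcal X\subseteq C\times D$ is the set of contracts. A \emph{matching} is a
set $Y\subseteq\mathcal X$ with at most one contract per child. We write $Y_d$,
$Y_f$, and $Y_G$ for its contracts involving a daycare $d$, a family $f$, and a
set $G$ of families. The matching is \emph{feasible} if $|Y_d|\le Q_d$ for all
$d$. The \emph{initial enrollment} is a feasible matching $\omega$, and $c$ is an
\emph{incumbent} of $d$ if $(c,d)\in\omega$.

Each family $f$ has a strict preference $\succ_f$ over its assignments $Y_f$. As
in the local-search results of \citet{ACSY26}, the input explicitly lists, in
order, the assignments $W\succeq_f\omega_f$. No other assignments matter. Each
daycare $d$ finds all its contracts acceptable and has a strict priority order
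$\succ_d$ in which its incumbents come first. For $Z\subseteq\mathcal X$, the set
$\Ch_D(Z)$ consists of the $Q_d$ best contracts of $Z_d$ for each $d$, or all of
them if there are fewer.

The input also contains a strict \emph{master list} $\rhd$ over $F$. Priorities
are \emph{master-list consistent up to initial enrollments} if each daycare ranks
non-incumbents from different families according to $\rhd$. All instances that we
construct have this property.

\begin{definition}[Bounded Markets]
For $s,q,\ell\in\{1,2,\dots,\infty\}$, the class $\M(s,q,\ell)$ consists of the
instances in which every family has at most $s$ children, every capacity is at
most $q$, and every family $f$ has at most $\ell$ assignments
$W\succ_f\omega_f$.
\end{definition}

\section{Properties}

\subsection{Non-wastefulness and Resettlement}

A feasible matching $Y$ is \emph{individually rational} if
$Y_f\succeq_f\omega_f$ for every $f$. We require this throughout. For an
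assignment $W$ of $f$ and a set $G\subseteq F\setminus\{f\}$, put
\[
Y[f,W,G]=\bigl(Y\setminus(Y_f\cup Y_G)\bigr)\cup W\cup\omega_G .
\]
Here $f$ takes $W$ and the families in $G$ are resettled.

\begin{definition}[Non-wastefulness]
$Y$ is \emph{non-wasteful} if there are no $f$ and $W\succ_fY_f$ such that
$Y[f,W,\emptyset]$ is feasible.
\end{definition}

\begin{definition}[FMR]
Let $W\succ_fY_f$ and $Z=Y[f,W,\emptyset]$, and let $G$ be the set of families
with a contract in $Z\setminus\Ch_D(Z)$. Family $f$ has \emph{justified envy} if
$W\subseteq\Ch_D(Z)$, $G\ne\emptyset$, $f\rhd g$ for all $g\in G$, and $Y[f,W,G]$
is feasible. The matching $Y$ satisfies \emph{FMR} if no family has justified
envy.
\end{definition}

\begin{definition}[SFMR]
Let $W\succ_fY_f$. A family $g\ne f$ is \emph{dominated} if $c\succ_dc'$ for some
$(c,d)\in W$ and $(c',d)\in Y_g$. Family $f$ has \emph{weakly justified envy} if
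there is a nonempty set $G$ of dominated families such that $f\rhd g$ for all
$g\in G$ and $Y[f,W,G]$ is feasible. The matching $Y$ satisfies \emph{SFMR} if no
family has weakly justified envy.
\end{definition}

The original definition of SFMR also asks that the daycares accept $W$ once $Y_f$
and $Y_G$ are removed. This follows from the feasibility of $Y[f,W,G]$.

We call $Y$ \emph{terminal} if it is non-wasteful and satisfies FMR, and
\emph{strongly terminal} if it is non-wasteful and satisfies SFMR. We use two
results of \citet{ACSY26}: every strongly terminal matching is terminal, and
finding a terminal matching is in PLS.

The next observation is the only way in which we use terminality.

\begin{lemma}\label{lem:move}
Assume that priorities are master-list consistent up to initial enrollments. Let
$W\succ_fY_f$ have at most one contract at each daycare. Suppose that each daycare
of $W$ either has a seat not occupied by another family, or has capacity one and
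is occupied by a non-incumbent whose family is below $f$. Let $G$ be the set of
families of these occupants. If $Y[f,W,G]$ is feasible, then $Y$ is not terminal.
\end{lemma}

\begin{proof}
The children of $f$ outrank these occupants. Hence the daycares accept $W$ and
reject exactly these occupants. If $G$ is empty, $Y$ is wasteful. Otherwise $f$
has justified envy.
\end{proof}

In the situation of Lemma~\ref{lem:move} we say that $f$ \emph{can move},
displacing $G$.

\subsection{Upper Bounds}

\begin{proposition}\label{prop:upper}
Finding a strongly terminal matching in $\M(s,q,\ell)$ is
\begin{enumerate}[label=(\roman*)]
\item always possible in polynomial time with an NP oracle;
\item in PLS if $q=1$ or if $s$ and $q$ are both finite;
\item possible in polynomial time if $s=1$ or $q=\ell=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Compare individually rational matchings lexicographically, by the preference of
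the first family on the master list whose assignment differs. If $(f,W,G)$
witnesses waste or weakly justified envy, then $Y[f,W,G]$ is individually rational
and lexicographically better than $Y$. Thus the best matching is strongly
terminal. An NP oracle finds it one family at a time, which proves (i).

For (ii), start from $\omega$ and use the vector of preference ranks, read as a
number in a large base, as the potential. It suffices to enumerate the possible
sets $G$ for each $f$ and $W$. If $s$ and $q$ are finite, at most $sq$ families
are dominated. If $q=1$, feasibility forces $G$ to contain every other family
that occupies a daycare of $W$. No further family is dominated, so there is only
one possibility.

For (iii), let $s=1$ and run child-proposing deferred acceptance~\citep{GS62}. No
incumbent is rejected by its own daycare, so the outcome is individually
rational. Any daycare that a child prefers to its outcome is full of children
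with higher priority. Hence there is no waste, and no preferred assignment
dominates any family. If instead $q=\ell=1$, each family has at most two
acceptable assignments, and feasibility is a 2-CNF condition on these binary
choices. The oracle in (i) can then be replaced by an algorithm for 2-SAT.
\end{proof}

\section{Computational Complexity of FMR}\label{sec:fmr}

We first reduce local search to finding a consistent state of a program that
probes a collection of trees. We then realize the program and the trees by
families with two children. Only terminal matchings need to be analyzed, so we
never have to follow a sequence of improvements.

\subsection{Source Problem}

An instance of \textsc{Flip} is a circuit computing
$\val\colon\{0,1\}^m\to\{0,1\}^{m'}$. The task is to find an input whose value
cannot be increased lexicographically by flipping one bit. This problem is
PLS-complete~\citep{JPY88}.

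Let $n=m'+m$, and call $x\in\{0,1\}^n$ \emph{valid} if it has the form
$(\val(z),z)$. Put $x^0=(\val(0^m),0^m)$. If $x=(\val(z),z)$ and $z$ has a better
neighbor, let $\nxt(x)=(\val(z'),z')$ for the first such neighbor $z'$. In all
other cases let $\nxt(x)=x$. It suffices to find a valid $x$ with $\nxt(x)=x$.
Note that if $\nxt(x)\neq x$, then $\nxt(x)$ is valid and lexicographically larger
than $x$.

We express validity by a tree. A \emph{certificate tree} is a rooted binary tree
whose internal nodes are labeled AND or OR, together with disjoint pairs of leaves
called \emph{rivals}. A set of nodes is \emph{closed} if it contains both children
of each of its AND nodes, at least one child of each of its OR nodes, and no pair
of rivals. A \emph{certificate} is a closed set containing the root.

\begin{lemma}\label{lem:tree}
Given a circuit that decides which strings in $\{0,1\}^n$ are valid, one can
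construct in polynomial time a certificate tree with $2n$ \emph{marked} leaves
$\lambda_{i,\beta}$, for $i\le n$ and $\beta\in\{0,1\}$, that have no rivals and
satisfy the following.
\begin{enumerate}[label=(\alph*)]
\item From the internal nodes of a certificate $A$, one can compute in polynomial
time a valid string $x$ with $\lambda_{i,x_i}\in A$ for all $i$.
\item From a valid string $x$, one can compute in polynomial time a certificate
$P(x)$ that contains no leaf $\lambda_{i,1-x_i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Introduce a variable for each gate, write a CNF formula saying that the circuit
accepts $x$, and add the clauses $(x_i\vee\neg x_i)$. Give every occurrence of a
literal one leaf without a rival. For every two complementary occurrences, give
each a further leaf, and make these two leaves rivals. Join the leaves of each
occurrence by AND nodes, the occurrences in each clause by OR nodes, and the
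clauses by AND nodes. Let $\lambda_{i,1}$ and $\lambda_{i,0}$ be the rival-free
leaves of $x_i$ and $\neg x_i$ in the $i$th added clause.

A certificate contains the top node of at least one occurrence in each clause, and
never those of two complementary occurrences. These occurrences therefore extend
to a satisfying assignment. Its bit $x_i$ is determined by the $i$th added clause,
whose two occurrences have internal top nodes. This proves (a). For (b), evaluate
the gates, choose a true occurrence in every clause, and take the leaves of these
occurrences together with all their ancestors.
\end{proof}

\subsection{Control Programs}

A \emph{control program} is a sequence of \emph{probes} together with circuits
$\gamma_1,\gamma_2,\dots$, one for each probe. A \emph{run} labels each probe as
\emph{idle}, \emph{successful}, or \emph{failed}. A probe that is not idle is
\emph{attempted}. We require that the $k$th probe be attempted exactly when
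$\gamma_k$ outputs $1$ on the bits recording which earlier probes failed. Since
$\gamma_k$ can recompute the earlier circuits, any polynomial-time rule based on
the earlier labels can be expressed in this way. The program decides which probes
to attempt, but not whether they succeed.

Take disjoint copies $T_1,\dots,T_n$ of the tree in Lemma~\ref{lem:tree}. We use
one probe $\shut(a)$ for each node $a$ and one probe $\hold(j)$ for each tree.
The former tries to switch a node off, and the latter tries to keep the root of
$T_j$ switched on.

\begin{definition}[Consistent State]\label{def:state}
A \emph{consistent state} is a run together with a set $A$ of \emph{active} nodes
such that the following hold.
\begin{enumerate}[label=(C\arabic*)]
\item $A$ is closed.
\item An attempted probe $\shut(a)$ fails if and only if $a\in A$. An attempted
probe $\hold(j)$ succeeds if and only if the root of $T_j$ is in $A$.
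\item $\shut(a)$ does not fail if $a$ has a parent whose shut probe is successful,
or if $a$ is the root of $T_j$ and $\hold(j)$ is not successful.
\item If $\shut(a)$ is idle and $A\cup\{a\}$ is closed, then $a\in A$.
\end{enumerate}
\end{definition}

Our program has two stages. The first defines a string $v$, each of whose ones is
backed by a certificate. The second tries to build certificates that would turn a
zero of $v$ into a one.

\paragraph{Stage 1.}
For $j=1,\dots,n$, put $\rho^j=(v_1,\dots,v_{j-1},1)$. Go through the marked
leaves of $T_j$, attempting $\shut(\lambda_{i,\beta})$ exactly when $i\le j$ and
$\beta\ne\rho^j_i$. Then attempt $\hold(j)$ if and only if none of these probes
failed. Set $v_j=1$ if $\hold(j)$ is successful, and $v_j=0$ otherwise.

\paragraph{Stage 2.}
Set $w=x^0$. For $j=1,\dots,n$, go through the unmarked nodes of $T_j$, with
children before parents, as follows.
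\begin{itemize}
\item If $v_j=1$, attempt all their probes. Apply the algorithm of
Lemma~\ref{lem:tree}(a) to the internal nodes whose probes failed, and store the
result in $w$. (The result is arbitrary if these nodes do not come from a
certificate.)
\item If $v_j=0$, the \emph{candidate} for $j$ is the first of the strings $w$ and
$\nxt(v)$ that is valid and begins with $\rho^j$, if there is one. Leave
$\shut(a)$ idle if there is a candidate $x$, $a\in P(x)$, and no shut probe of
$T_j$ has failed so far in either stage. Otherwise attempt $\shut(a)$.
\end{itemize}

\begin{lemma}\label{lem:program}
In every consistent state of this program, $v$ is valid and $\nxt(v)=v$.
\end{lemma}

\begin{proof}
Suppose first that $v_j=1$. By (C1) and (C2), the active nodes of $T_j$ form a
certificate that avoids $\lambda_{i,1-v_i}$ for all $i\le j$. By (C2), Stage~2
identifies its internal nodes correctly. Hence the string stored in $w$ at step
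$j$ is valid and begins with $(v_1,\dots,v_j)$.

We next show that \emph{if $v_j=0$, there is no candidate for $j$}. Suppose that
$x$ is a candidate.

No shut probe of $T_j$ fails. Otherwise, let $\shut(a)$ be the first that does.
All proper ancestors of $a$ are processed later, in Stage~2, so their probes are
attempted. Since $\hold(j)$ is not successful, (C3) shows that the probe of the
root does not fail. Applying (C3) repeatedly down the path to $a$, we find that
$\shut(a)$ does not fail either, a contradiction.

It follows that $\hold(j)$ is attempted and that every unmarked node outside
$P(x)$ is inactive. Moreover, all nodes of $P(x)$ have idle probes. For marked
leaves, this is because $x$ begins with $\rho^j$. A rival of a leaf in $P(x)$ is
unmarked and outside $P(x)$, hence inactive. Induction from the leaves, using
(C4), now shows that all of $P(x)$ is active. In particular the root is active, so
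$\hold(j)$ succeeds. This contradicts $v_j=0$.

Finally, let $l$ be the last index with $v_l=1$, or $l=0$ if there is none. After
step $l$ of Stage~2, the string $w$ is valid, agrees with $v$ in its first $l$
bits, and no longer changes. If $w\ne v$, their first difference is at some $j>l$,
where $v_j=0$ and $w_j=1$. Then $w$ is a candidate for $j$, which is impossible.
Thus $v=w$ is valid. If $\nxt(v)\ne v$, then at their first difference $j$ we have
$v_j=0$, and the valid string $\nxt(v)$ begins with $\rho^j$. Again there would be
a candidate for $j$.
\end{proof}

\subsection{Construction}\label{sec:construction}

\paragraph{Overview.}
We give two versions of the instance. Version~I lies in $\M(2,1,2)$ and Version~II
in $\M(2,2,1)$. They differ in only two gadgets. The master list starts with the
\emph{controller families}, which execute the program, and ends with the
\emph{node families}, in any order. Priorities are master-list consistent up to
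initial enrollments.

We specify a family by its acceptable assignments in decreasing order, ending with
its initial assignment. For example, $f\colon(d,d')\succ(d'')$ has two children.
The first is an incumbent of $d''$, the second is initially unassigned, and the
family would like to send them to $d$ and $d'$. Only the contracts in these lists
exist. A family is \emph{home} if it has its initial assignment and \emph{away}
otherwise. A \emph{newcomer} is a family whose initial assignment is $\emptyset$.
Resettling a newcomer never harms feasibility. Capacities are one unless stated
otherwise.

\paragraph{Wires and gates.}
A \emph{wire} is a daycare without incumbents that is an output of at most one
gadget and an input of at most one gadget. The families that list it in the former
are its \emph{writers}, and those in the latter are its \emph{readers}. Its
\emph{value} is $1$ if a writer occupies it and $0$ otherwise, so a wire without
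writers is the constant $0$. Gadgets appear on the master list in topological
order, and within a gadget the families appear in the order written. All readers
will be newcomers, so a writer is always able to displace a reader.

A NAND gate with inputs $u,u'$ and output $o$ consists of the two families
$(u,o)\succ\emptyset$ and $(u',o)\succ\emptyset$. Omitting the second gives a NOT
gate.

\paragraph{Splitters.}
A splitter copies a wire $u$ to two wires $o,o'$. In Version~I it is the single
family $(u)\succ(o,o')\succ\emptyset$. In Version~II it has private daycares
$d_1,\dots,d_5$, with $Q_{d_1}=2$, and seven families:
\begin{align*}
f_1&\colon(d_1,d_2)\succ\emptyset, &
f_2&\colon(d_2,u)\succ\emptyset, &
f_3&\colon(u,d_3)\succ\emptyset, &
f_4&\colon(u,d_4)\succ\emptyset,\\
f_5&\colon(d_4,d_5)\succ\emptyset, &
f_6&\colon(d_3,o)\succ(d_1), &
f_7&\colon(d_5,\bar o)\succ(d_1).
\end{align*}
They are followed by a NOT gate from the wire $\bar o$ to $o'$.

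\paragraph{Node families.}
Each node $a$ has daycares $h_a$ and $k_a$ and a family $f_a$. We call $a$
\emph{active} if $f_a$ is away. Let $b$ and $c$ denote the children of an internal
node $a$.
\begin{itemize}
\item For a leaf, $f_a\colon(k_a,t_a)\succ(h_a)$. Two rivals share their daycare
$t_a$. A leaf without a rival has a private one.
\item An AND node has a further daycare $m_a$ and two families,
\[
f_a^\circ\colon(k_a,h_b)\succ(m_a),\qquad f_a\colon(m_a,h_c)\succ(h_a).
\]
\item For an OR node in Version~I, $f_a\colon(k_a,h_b)\succ(k_a,h_c)\succ(h_a)$.
In Version~II, we merge $h_b$ and $h_c$ into one daycare of capacity two and let
$f_a\colon(k_a,h_b)\succ(h_a)$.
\end{itemize}

\paragraph{Probes.}
The gadget for a probe has an input wire $u$, an output wire $o$, and a
\emph{target} daycare $d$. It consists of a family $p\colon(u,d)\succ\emptyset$
and a \emph{reporter} $(u,o)\succ\emptyset$. We label the probe idle if $u$ has
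value $1$, successful if $p$ is away, and failed otherwise.

The target of $\shut(a)$ is $k_a$. If $a$ is an AND node, we insert a
\emph{helper} $p'\colon(u,m_a)\succ\emptyset$ between $p$ and the reporter. The
target of $\hold(j)$ is $h_r$, where $r$ is the root of $T_j$.

Using gates and splitters, we compute the negation of $\gamma_k$ from the outputs
of the earlier probes and feed it to the input of the $k$th probe. This completes
the construction. It has polynomial size, and the initial enrollment is feasible.
A wire has at most two writers and three readers, and every other daycare is
listed by at most three families.

\subsection{Correctness}

\begin{lemma}\label{lem:controller}
In a terminal matching, all gates and splitters compute the correct values. A
probe fails only if its target is full. If a probe has no helper or its helper is
home, its output has value $1$ exactly when the probe fails.
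\end{lemma}

\begin{proof}
If both inputs of a NAND gate have value $1$, its families are home. If some input
has value $0$ and the output has value $0$, the corresponding family can move. The
same argument covers NOT gates. The splitter of Version~I takes $(u)$ when $u$ has
value $0$, and takes $(o,o')$ otherwise.

If a probe fails and its target has a vacant seat, then $p$ can move, displacing
at most one newcomer at $u$. The reporter is away exactly when $u$ has value $0$
and no earlier family of its gadget is away. This proves the claims about probes.

Consider the splitter of Version~II. We first show that $f_1$ is away. If it is
home, then both $f_6$ and $f_7$ are home, since otherwise $f_1$ can move,
displacing at most $f_2$. Also, $u$ is occupied by a writer or by $f_2$, since
otherwise $f_2$ can move. Hence $f_3$ is home and $d_3$ is vacant, so $f_6$ can
move, a contradiction. Thus $f_1$ is away, $f_2$ is home, and by the capacity of
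$d_1$ at most one of $f_6,f_7$ is home.

Suppose that $u$ has value $1$. Then $f_3$ and $f_4$ are home. Hence $f_6$ is away,
as otherwise it can move. This leaves a vacant seat at $d_1$ whenever $f_7$ is
away. Therefore $f_5$ is away, as otherwise it can move, displacing at most $f_7$.
So $f_7$ is home, and $(o,\bar o)$ has values $(1,0)$.

Suppose that $u$ has value $0$ and that $f_3$ is home. Then $f_4$ is away, as
otherwise it can move. Hence $f_5$ is home, and so $f_7$ is away. Now $f_3$ can
move, displacing $f_4$ and possibly $f_6$, for which $d_1$ has room. This
contradiction shows that $f_3$ is away. Then $f_6$ is home, so $f_7$ is away, and
$(o,\bar o)$ has values $(0,1)$.
\end{proof}

\begin{lemma}\label{lem:state}
The active nodes and probe labels of a terminal matching form a consistent state.
\end{lemma}

\begin{proof}
We begin with an observation about an AND node $a$. \emph{If $\shut(a)$ fails,
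then $a$ is active.} Indeed, if $f_a$ is home, then $p$ can move. It displaces the
occupant of $u$, if any, and also $f_a^\circ$ if that family is away. In the latter
case $m_a$ is either vacant or occupied by $p'$. If $p'$ is there, it is itself
displaced at $u$, so $f_a^\circ$ can return in both situations.

If $p'$ were away, the probe would be failed and $f_a$ would be home. Thus all
helpers are home. By Lemma~\ref{lem:controller}, the labels form a run.

\emph{(C1).} If an AND node $a$ is active, then $f_a$ occupies $m_a$ and $h_c$.
Hence $f_a^\circ$ is away and occupies $h_b$, so both children are active. An
active OR node takes a seat that one of its children must have left. Two rivals
cannot both occupy their common daycare.

\emph{(C2).} If $\shut(a)$ is successful, then $p$ occupies $k_a$. This forces all
families of $a$ to be home, so $a$ is inactive. If $\shut(a)$ fails, then $a$ is
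active. We showed this for AND nodes, and for other nodes it holds because $k_a$
must be full. Similarly, a successful $\hold(j)$ forces $f_r$ to be away, and a
failed one means that $h_r$ is full, so $f_r$ is home.

\emph{(C3).} Suppose that $\shut(a)$ fails, so that $f_a$ is away. Apart from its
incumbents, $h_a$ is listed only by a family of the parent of $a$, or by the hold
probe if $a$ is a root. Under either hypothesis of (C3), that family is home, so
$h_a$ has a vacant seat. Then $p$ can move, or $p'$ can move if $a$ is an AND node,
displacing $f_a$ and the reporter. This is a contradiction.

\emph{(C4).} Suppose that $\shut(a)$ is idle, $a$ is inactive, and adding $a$ keeps
the active set closed. The families of the probe are home. If $a$ is a leaf, then
$k_a$ and $t_a$ are vacant. If $a$ is an OR node, then $k_a$ is vacant, and an
active child has left a vacant seat. If $a$ is an AND node, both children are
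active. Then $f_a^\circ$ is away, since otherwise it can move, and so $m_a$ and
$h_c$ are vacant. In each case $f_a$ can move, a contradiction.
\end{proof}

\begin{theorem}\label{thm:fmr}
Finding a non-wasteful FMR matching in $\M(s,q,\ell)$ takes polynomial time if
$s=1$ or $q=\ell=1$, and is PLS-complete for all other bounds. Hardness holds in
both $\M(2,1,2)$ and $\M(2,2,1)$, even if
\begin{enumerate}[label=(\roman*)]
\item priorities are master-list consistent up to initial enrollments, and
\item every daycare has contracts with at most five children.
\end{enumerate}
\end{theorem}

\begin{proof}
The polynomial cases follow from Proposition~\ref{prop:upper}, and membership in
PLS is known. Every remaining class contains $\M(2,1,2)$ or $\M(2,2,1)$. Given a
terminal matching of the corresponding version, read $v$ from the hold probes. By
Lemmas~\ref{lem:state} and~\ref{lem:program}, the last $m$ bits of $v$ solve the
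\textsc{Flip} instance.
\end{proof}

\section{Computational Complexity of SFMR}\label{sec:sfmr}

Under SFMR a family chooses whom to displace. We use this choice to guess a whole
certificate in one move, which gives the controller access to an NP oracle.

\subsection{Source Problem}

We call a search problem \emph{$\FPNP$-complete} if two conditions hold. Some
solution can be found in polynomial time with an NP oracle. Conversely, every
function in $\FPNP$ can be computed in polynomial time from an arbitrary solution
of a single instance, which is itself constructed in polynomial time.

\citet{Kre88} proved that the following problem is $\FPNP$-complete: given a
Boolean formula in $n$ variables, output its lexicographically largest satisfying
assignment, or $0^n$ if there is none. In this section, a string is \emph{valid}
if it satisfies the given formula. The required output is the string $v$ defined
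by
\begin{equation}\label{eq:lexmax}
v_j=1\quad\Longleftrightarrow\quad
\text{some valid string begins with }\rho^j=(v_1,\dots,v_{j-1},1).
\end{equation}

\subsection{Construction}

\paragraph{Overview.}
For each $j$ we build a \emph{query gadget} from a copy of the tree in
Lemma~\ref{lem:tree}. We suppress the index $j$ in its notation. Let the tree have
$N$ nodes and root $r$. In contrast to Section~\ref{sec:fmr}, a certificate is now
represented by families that are \emph{home}. We keep the conventions of
Section~\ref{sec:construction} and use its gates, its Version~II splitters, and its
probes without helpers.

\paragraph{Daycares.}
Each node $a$ has a daycare $e_a$. The two children of an OR node share this
daycare, which then has capacity two. We also set $Q_{e_r}=2$. Each leaf $a$ has
daycares $k_a$ and $t_a$, and two rivals share $t_a$, which then has capacity two.
Finally, there are a daycare $e^*$, a wire $o$, and a daycare $d^*$ of capacity
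$N+1$.

\paragraph{Families.}
We create the families
\[
f^*\colon(e^*,d^*)\succ\emptyset,\qquad
g^*\colon(e^*,o)\succ(e_r),\qquad
g_a\colon(e_a,d^*)\succ H_a\quad\text{for each node }a.
\]
Here $H_a=(e_b,e_c)$ for an AND node with children $b,c$, $H_a=(e_b)$ for an OR
node with a child $b$, and $H_a=(k_a,t_a)$ for a leaf. The family $g^*$ is the
writer of $o$, and we define $v_j$ as the negation of the value of $o$.

\paragraph{Probes.}
The controller computes $\rho^j$ from the earlier query gadgets and then carries
out four steps.
\begin{enumerate}
\item Attempt a probe at every daycare $t_a$ shared by rivals, and at $t_a$ for
every $a=\lambda_{i,\beta}$ with $i\le j$ and $\beta\neq\rho^j_i$.
\item If none of these fails, attempt the \emph{root probe}, with target $e_r$.
\item If the root probe is not successful, attempt a probe at $k_a$ for every leaf
$a$.
\item If the root probe is not successful and all probes of Step~3 are, attempt
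the \emph{reset probe}, with target $d^*$.
\end{enumerate}
Steps~3 and~4 serve to exclude matchings in which an outdated certificate remains
in place. On the master list, $f^*$ and then $g^*$ follow these probes and precede
the readers of $o$. The families $g_a$ of all gadgets come last. The initial
enrollment is feasible, and the instance lies in $\M(2,\infty,1)$. We call it
Version~III.

\paragraph{Capacity two.}
Version~IV is obtained as follows. Set $Q_{d^*}=1$. For each node $a$, add a daycare
$d_a$ of capacity two, and let $g_a$ list $d_a$ in place of $d^*$. Give $f^*$ one
more child for each $a$, and send that child to $d_a$ in the preferred assignment
of $f^*$. This instance lies in $\M(\infty,2,1)$.

\subsection{Correctness}

Fix a strongly terminal matching of either version. It is terminal, so
Lemma~\ref{lem:controller} applies. Fix a query gadget, and let $A$ be the set of
nodes $a$ for which $g_a$ is home. We record three facts.
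\begin{enumerate}[label=(F\arabic*)]
\item $A$ contains both children of each of its AND nodes and a child of each of its
OR nodes. This follows from the capacities of the daycares $e_a$.
\item Exactly one of $f^*$ and $g^*$ is away. They cannot both occupy $e^*$, and if
both are home, $g^*$ can move. Hence $v_j=1$ if and only if $f^*$ is away.
\item If the reset probe is not successful and $e_r$ is not filled by $g^*$ and the
root probe together, then $A=\emptyset$. Otherwise take $a\in A$ of minimum depth.
Both $e_a$ and $d^*$ (or $d_a$ in Version~IV) have a vacant seat, so $g_a$ can
move.
\end{enumerate}

\begin{lemma}\label{lem:reset}
The root probe is successful.
\end{lemma}

\begin{proof}
Suppose that it is not. Then the probes of Step~3 are attempted. If one of them
fails, the reset probe is idle, and (F3) gives $A=\emptyset$. But then no $k_a$
holds an incumbent, so none of these probes can fail. Thus they all succeed, and
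$A$ contains no leaf. By (F1), $A=\emptyset$.

No target of Step~1 holds an incumbent, so no probe of that step fails. Hence the
root probe is attempted. The reset probe is attempted as well. If the reset probe
fails, then $d^*$ is full and therefore contains a child of $f^*$. Its family $p$
dominates $f^*$ at $d^*$ and dominates the reporter at its input wire. Both are
newcomers below $p$, and removing them makes room for $p$. Thus $p$ has weakly
justified envy, which is impossible.

So the reset probe is successful. Since $A=\emptyset$, this leaves no seat for
$f^*$ at $d^*$. By (F2), $g^*$ is away. Then $g_r$ is the only occupant of $e_r$,
and the root probe cannot fail. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:query}
The bit $v_j$ satisfies~\eqref{eq:lexmax}.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:reset}, all attempted probes of Steps~1 and~2 are successful, and
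those of Steps~3 and~4 are idle.

Suppose that $f^*$ is away. Then $g^*$ and the root probe fill $e_r$, so $r\in A$.
By Step~1, the set $A$ contains no pair of rivals and no leaf
$\lambda_{i,1-\rho^j_i}$ with $i\le j$. By (F1), it is a certificate.
Lemma~\ref{lem:tree}(a) gives a valid string beginning with $\rho^j$.

Suppose that $f^*$ is home but some valid $x$ begins with $\rho^j$. By (F2) and
(F3), $g^*$ and all families $g_a$ are away. Let $W$ be the preferred assignment of
$f^*$, and put
\[
G=\{g^*\}\cup\{g_a:a\in P(x)\}.
\]
These families are below $f^*$ and are dominated at $e^*$, $d^*$, or $d_a$. We check
that $Y[f^*,W,G]$ is feasible. Family $g^*$ leaves $e^*$ to $f^*$ and takes the seat
at $e_r$ left by $g_r$. Each internal node of $P(x)$ returns to seats left by its
children in $P(x)$. Each leaf of $P(x)$ finds $k_a$ vacant. It also fits into $t_a$,
because $P(x)$ contains no pair of rivals and no marked leaf probed in Step~1.
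Finally, $d^*$ and the daycares $d_a$ have room for $f^*$, since the reset probe is
idle. Thus $f^*$ has weakly justified envy, a contradiction.
\end{proof}

\begin{theorem}\label{thm:sfmr}
Finding a non-wasteful SFMR matching in $\M(s,q,\ell)$
\begin{enumerate}[label=(\roman*)]
\item takes polynomial time if $s=1$ or $q=\ell=1$;
\item is $\FPNP$-complete if $s,q\ge2$ and at least one of $s,q$ is $\infty$;
\item is PLS-complete for all other bounds.
\end{enumerate}
The hardness results hold even if priorities are master-list consistent up to
initial enrollments.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:upper} gives all upper bounds. Each class in (ii) contains
$\M(2,\infty,1)$ or $\M(\infty,2,1)$. By Lemma~\ref{lem:query}, every strongly
terminal matching of the corresponding version reveals the string $v$
in~\eqref{eq:lexmax}. Hardness in (iii) follows from Theorem~\ref{thm:fmr}, because
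strongly terminal matchings are terminal.
\end{proof}

If a problem in (ii) reduced to a problem in PLS, a solution of the latter would be
an efficiently checkable proof of unsatisfiability for any unsatisfiable formula.
This would imply $\mathrm{NP}=\mathrm{coNP}$.

\begin{corollary}
Verifying SFMR is coNP-complete in $\M(2,\infty,1)$.
\end{corollary}

\begin{proof}
A triple $(f,W,G)$ certifies a violation. For hardness, take one query gadget of
Version~III without a controller. For $e_r$ and for each shared $t_a$, add a
one-child newcomer that lists only this daycare. Let $Y$ be the matching in which
every family except $f^*$ is away. Only $f^*$ can have weakly justified envy, and it
dominates none of the added newcomers. If it has such envy, the nodes whose
families are resettled form a certificate, by the capacity argument in
Lemma~\ref{lem:query}. Conversely, a valid string yields a set $G$ as in that lemma.
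Hence $Y$ satisfies SFMR if and only if the formula is unsatisfiable.
\end{proof}

\section{Lexicographic Max-SAT}

An instance of \LLMS{$k$} is an ordered list of clauses with at most $k$ literals
each. Assignments are compared lexicographically by the clauses that they satisfy,
and the task is to find an assignment that no single flip improves. In particular,
a flip is improving if it satisfies a violated clause and falsifies no earlier
one. \citet{ST25} proved that the problem is solvable in polynomial time for $k=2$
and PLS-complete for $k=4$.

\begin{theorem}\label{thm:sat}
\LLMS{3} is PLS-complete, even if every variable occurs in at most six clauses.
\end{theorem}

\begin{proof}
Membership is immediate. For hardness, we realize the program of
Lemma~\ref{lem:program} by clauses. Introduce a variable $y_a$ for each node and a
variable $p_k$ for the success of each probe. Compute the attempt bits from the
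variables $p_k$ by a circuit of NOR gates with fan-in at most two, and introduce a
variable for each gate. Using double negations, we may assume that each gate and
each $p_k$ feeds at most two gates. We may also assume that the $k$th attempt bit is
held by a gate $\alpha_k$ that feeds none. Order the gates and the variables $p_k$
topologically, with $\alpha_k$ before $p_k$. The clauses are listed in four groups.
\begin{enumerate}
\item First come the clauses $(\neg y_a\vee\neg y_b)$ for rivals $a,b$. Then come
the internal nodes $a$, with children before parents. An AND node contributes
$(\neg y_a\vee y_b)$ and $(\neg y_a\vee y_c)$, and an OR node contributes
$(\neg y_a\vee y_b\vee y_c)$.
\item If the $k$th probe is $\shut(a)$, add $(\neg p_k\vee\neg y_a)$. If it is
$\hold(j)$, add $(\neg p_k\vee y_r)$, where $r$ is the root of $T_j$.
\item In topological order, a gate $g$ with inputs $u,u'$ contributes
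$(g\vee u\vee u')$ and then $(\neg g)$, with absent inputs omitted. A variable $p_k$
contributes $(\neg p_k\vee\alpha_k)$ and then $(p_k)$.
\item If the $k$th probe is $\shut(a)$, add $(\neg y_a\vee\neg\alpha_k)$ and then
$(y_a)$.
\end{enumerate}
Each $y_a$ occurs at most six times, each $p_k$ at most five times, and each gate
variable at most four times.

Consider a local optimum. All clauses in Groups~1 and~2 hold. Indeed, a violated one
is repaired by setting its first variable to $0$, and that variable occurs positively
only in later clauses. The same argument gives $p_k\le\alpha_k$. Every gate has the
correct value, since its variable occurs in no clause before its own two.

Call $a$ active if $y_a=1$. Call the $k$th probe idle if $\alpha_k=0$, successful if
$p_k=1$, and failed otherwise. These labels form a run, and Group~1 gives (C1). An
attempted probe is successful exactly when its clause in Group~2 permits $p_k=1$,
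since otherwise setting $p_k=1$ would be improving. This is (C2). If (C3) failed at
$a$, setting $y_a=0$ would preserve Groups~1--3 and gain the clause
$(\neg y_a\vee\neg\alpha_k)$, losing only the later clause $(y_a)$. If (C4) failed at
$a$, setting $y_a=1$ would gain $(y_a)$ and lose nothing. Thus we have a consistent
state, and Lemma~\ref{lem:program} yields a solution of \textsc{Flip}.
\end{proof}

\citet{ACSY26} showed that PLS-hardness of \LLMS{4} with at most $\Delta$ occurrences
per variable would imply their hardness result for families of size
$3\Delta^2+8\Delta+14$. Theorem~\ref{thm:sat} supplies this hypothesis with
$\Delta=6$, giving size $170$. The direct construction of Section~\ref{sec:fmr} is
what brings the size down to two.

\section{Conclusion}

We classified the complexity of resettlement-based fairness in terms of family size,
capacity, and preference list length. Small families do not remove the difficulty
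found by \citet{ACSY26}. With two children per family, the FMR problem is
PLS-complete unless both capacities and lists are as small as possible. The freedom
to choose the displaced families makes the SFMR problem $\FPNP$-complete once
families of two children meet large daycares.

Some questions lie outside this classification. Our reductions use families that
wish to place siblings at different daycares, so it would be useful to understand
markets in which siblings must attend the same one. Our proofs concern final
outcomes, and they give no unconditional bound on the length of improvement
sequences. Finally, we do not know whether the bound of six occurrences in
Theorem~\ref{thm:sat} can be lowered to three.

\end{document}
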